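\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\db}{\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Harrington--Liu Sobolev estimate\\ for the $\db$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrington and Liu gave an explicit condition on the boundary of a smooth bounded pseudoconvex domain under which the $\db$-Neumann operator is bounded on a given Sobolev space $W^k$. We give a short proof based on the family $\Box+\varepsilon A^2$, where $A$ is a single tangential derivative. It uses no subelliptic estimates, no higher-order estimates for ``benign'' derivatives, and no exhaustion of the domain. It also removes the dimensional factor from the hypothesis, and needs the hypothesis only in Levi-null directions.
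\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb C^m$ be a bounded pseudoconvex domain with smooth boundary $b\Omega$, let $1\le q\le m$, and let $N=\Box^{-1}$ be the $\db$-Neumann operator on $(0,q)$-forms. Let $B$ be any constant for which H\"ormander's estimate \cite{Ho} holds on $(0,q)$-forms:
\begin{equation}\label{basic}
\|w\|^2\le B\bigl(\|\db w\|^2+\|\db^*w\|^2\bigr),\qquad w\in\Dom\db\cap\Dom\db^*.
\end{equation}
Throughout, $k$ is a positive integer.

\subsection*{Known results}

The operator $N$ is bounded on every $W^k$ if it is compact (Kohn--Nirenberg \cite{KN}), or if there are transversal vector fields that almost commute with $\db$ (Boas--Straube \cite{BS91,BS93}; see also Chen \cite{Ch}). Straube \cite{St08} and Harrington \cite{Ha} found more general conditions. On worm domains, boundedness fails for large $k$ (Barrett \cite{Ba}). Results for a fixed $k$ in terms of Diederich--Forn\ae ss exponents are due to Kohn \cite{Ko} and Pinton--Zampieri \cite{PZ}.

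Harrington and Liu proved the following explicit criterion. Here $\Sigma$ is the set of weakly pseudoconvex boundary points, $g$ and $\nabla$ are the Euclidean metric and connection, and $L_m$ is the complex normal field of the signed distance $\delta$, normalized by $g(L_m,L_m)=\frac12$.

\begin{theoremA}[Harrington--Liu \cite{HL}]
Suppose that a smooth real function $\psi$, defined near $\Sigma$, satisfies
\[
\sup_\Sigma\,\bigl|L\psi-2g(\nabla_LL_m,L_m)\bigr|<\frac1{km\sqrt{B\binom mq}}
\]
for all unit $(1,0)$ vector fields $L$. Then $N$ is bounded on $W^k_{(0,q)}(\Omega)$.
\end{theoremA}

The proof in \cite{HL} is the only one I know that reaches this constant. Besides an energy estimate for powers of a tangential field, it has three parts:
\begin{enumerate}
\item[(i)] higher-order estimates for $\db u$, $\db^*u$, and the barred and complex tangential derivatives of $u$, obtained by a double induction together with \cite[Lemma 5.6]{St10};
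\item[(ii)] localization to boundary charts near $\Sigma$, with subelliptic pseudolocal estimates away from $\Sigma$;
\item[(iii)] an exhaustion by strictly pseudoconvex domains, which requires Kohn's regularity theorem on each of them and uniformity of all the estimates.
\end{enumerate}
The later papers \cite{LS,WYZ} prove regularity for all $k$ under other hypotheses. The usual alternative to (iii) is to add $\varepsilon\|\nabla u\|^2$ to the Dirichlet form, as in \cite{St08,WYZ}. This changes the free boundary condition, and the estimates must then be proved for the modified problem.

\subsection*{What is new}

Write $\partial_j=\partial/\partial z_j$ and $\partial_{\bar j}=\partial/\partial\bar z_j$. For $L=\sum L^j\partial_j$ put $|L|^2=\sum|L^j|^2$, and take the forms $d\bar z_J$ to be orthonormal. Let $\rho$ be a smooth defining function; subscripts on $\rho$ denote derivatives. Put
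\[
H(X,Y)=\sum_{l,j}\rho_{l\bar j}X^l\overline{Y^j},\qquad
n=|\partial\rho|^{-2}\sum_j\rho_{\bar j}\partial_j,\qquad
\alpha_\rho(L)=H(L,n).
\]
On the complex tangent space $T_p=T^{1,0}_p(b\Omega)$, $H$ is the Levi form and $\alpha_\rho$ is D'Angelo's form. Let $\cN_p\subset T_p$ be the null space of the Levi form, and set
\[
a(\rho)=\max\bigl\{|\alpha_\rho(L)|:\ p\in b\Omega,\ L\in\cN_p,\ |L|\le1\bigr\}.
\]

\begin{theorem}\label{main}
If $k\,a(\rho)\sqrt B<1$ for some defining function $\rho$, then $N$ is bounded on $W^k_{(0,q)}(\Omega)$.
\end{theorem}

This contains Theorem A, with the threshold improved by the factor $m\binom mq^{1/2}$. The main contribution is the proof, which needs none of (i)--(iii). We construct one global symmetric tangential derivative $A$, with a commutator bound valid on all of $\overline\Omega$. This removes (ii). We then solve
\[
(\Box+\varepsilon A^2)u=f,\qquad 0<\varepsilon\le1 .
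\]
This problem is coercive, so $u$ is smooth when $f$ is. The added term commutes with $A$, so it has a good sign in the estimate of $A^ju$ and can be dropped. This removes (iii). Finally, the same equation reads
\[
(\Box+A^2)u=f+(1-\varepsilon)A^2u .
\]
Hence one fixed elliptic estimate and an interpolation inequality recover all other derivatives at once. This removes (i).

To my knowledge this double use of $A^2$ is new here, but the ingredients are classical. Elliptic regularization is due to Kohn and Nirenberg \cite{KN}. So is the cancellation of cross terms in the energy estimate, which is also used in \cite{HL}. The correction of the normal field and the integration by parts in Section~\ref{secA} follow Boas and Straube \cite{BS91}. The interpolation inequality is the intermediate derivatives theorem \cite[Ch.~1]{LM}, applied along a flow; we include its proof.

\begin{proof}[Theorem \ref{main} implies Theorem A]
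Since $|\partial\delta|=\frac12$ and $g(L,L)=\frac12|L|^2$, we have $L_m=2\sum\delta_{\bar j}\partial_j$. Therefore
\[
2g(\nabla_LL_m,L_m)=4\sum_{l,j}\delta_{l\bar j}L^l\delta_j=\alpha_\delta(L).
\]
Cut off and extend $\psi$ without changing it near $\Sigma$, and take $\rho=e^{-\psi}\delta$ near $b\Omega$. The product rule gives $\alpha_\rho(L)=\alpha_\delta(L)-L\psi$ for $L\in T_p$. Since $\cN_p=0$ off $\Sigma$, the hypothesis of Theorem A gives $k\,a(\rho)\sqrt B<m^{-1}\binom mq^{-1/2}\le1$.\footnote{Other readings of the normalizations in \cite{HL} are covered too. If ``unit'' means $g(L,L)=1$, the hypothesis is only stronger. The same holds, with $\psi/4$ in place of $\psi$, if $L_m$ is taken twice as long. If $|d\bar z_j|^2=2$, then $B$ is halved, and the resulting factor $\sqrt2$ is absorbed by $m\ge2$. For $m=1$ we have $a(\rho)=0$.}
\end{proof}

\section{Notation and quoted facts}

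``Smooth'' means smooth on $\overline\Omega$, and $\|\cdot\|_s$ is the norm of $W^s(\Omega)$. Vector fields act on the Euclidean coefficients of forms. Let $e_j=d\bar z_j\wedge{}$, let $\iota_j$ be its pointwise adjoint, and put
\[
e=\sum_j\rho_{\bar j}e_j,\qquad \iota=e^*=\sum_j\rho_j\iota_j,\qquad
D=\sum_j\bigl(e_j\partial_{\bar j}-\iota_j\partial_j\bigr).
\]
The $\iota_j$ anticommute, and $\iota_je_l+e_l\iota_j$ is $1$ if $j=l$ and $0$ otherwise. A $(0,q)$-covector $\xi$ at a boundary point is \emph{tangential} if $\iota\xi=0$. Let $\cD$ be the space of smooth $(0,q)$-forms that are tangential on $b\Omega$. These are the smooth forms in $\Dom\db^*$. On $(0,q)$-forms in $\Dom\db\cap\Dom\db^*$ we have $D=\db+\db^*$ and $\|Dw\|^2=\|\db w\|^2+\|\db^*w\|^2$.

Apart from \eqref{basic} and elementary properties of Sobolev spaces, we quote two facts. Both hold on every smooth bounded pseudoconvex domain.

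\medskip\noindent\textbf{(F1) The $L^2$ theory} \cite[\S4.3]{CS}. The space $\cD$ is dense in $\Dom\db\cap\Dom\db^*$ in the graph norm. Thus $Nf$ is the unique $u$ in that domain with $\ip{Du}{Dw}=\ip fw$ for all $w\in\cD$. Moreover, the Morrey--Kohn inequality holds:
\[
\sum_j\|\partial_{\bar j}w\|^2\le\|Dw\|^2,\qquad w\in\cD .
\]

\noindent\textbf{(F2) Regularity for coercive problems.} Let $P$ be a first-order system with smooth coefficients such that $\|w\|_1\le C\|Pw\|$ on $\cD$. For each smooth $(0,q)$-form $f$ there is a unique $u\in\cD$ with $\ip{Pu}{Pw}=\ip fw$ for all $w\in\cD$, and
\[
\|u\|_{s+2}\le C_{P,s}\|f\|_s,\qquad s=0,1,2,\dots
\]
This is the classical theorem proved by Lax--Milgram and difference quotients \cite{Ni}. Our boundary condition says that, in a local frame, some components vanish and the others are free. For this setting see \cite{KN} or \cite[Ch.~3]{CDN}.

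\section{The operator $A$}\label{secA}

All of the geometry is in the following proposition, which involves only first derivatives.

\begin{proposition}\label{prop}
Let $a>a(\rho)$. There is an operator $A=S+K$, acting on forms of every type $(0,r)$, such that $iS$ is a smooth real vector field tangent to $b\Omega$, $K$ is a smooth degree-preserving matrix function, and:
\begin{enumerate}
\item[(a)] $\ip{Av}w=\ip v{Aw}$ for all smooth forms $v,w$, and $A\cD\subset\cD$;
\item[(b)] $\|w\|_1\le C(\|Dw\|+\|Aw\|)$ for $w\in\cD$;
\item[(c)] $\|[D,A]w\|\le a\|Aw\|+C\|Dw\|$ for $w\in\cD$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The vector field.} Fix $a'$ with $a(\rho)<a'<a$. We first find a smooth $(1,0)$ field $X$ and a smooth complex function $h$ such that
\begin{equation}\label{field}
X\rho=1\ \text{ near }b\Omega,\qquad
|\beta|\le a'\ \text{ on }\overline\Omega,\qquad
\text{where }\beta_j=h\rho_{\bar j}-X(\rho_{\bar j}).
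\end{equation}
Let $p\in b\Omega$. The Levi form is nondegenerate on the orthogonal complement of $\cN_p$ in $T_p$. So there is $Y\in T_p$ such that $X_p=n+Y$ has $H(X_p,\cdot)=0$ on that complement. On $\cN_p$ we have $H(X_p,\cdot)=\overline{\alpha_\rho}$. Hence the functional
\[
L\mapsto H(X_p,L)=\sum_jX_p(\rho_{\bar j})\overline{L^j}
\]
has norm at most $a(\rho)$ on $T_p$. Since $T_p$ is the orthogonal complement of the vector $(\rho_{\bar j})_j$, there is $h_p\in\mathbb C$ such that the pair $(X_p,h_p)$ gives $|\beta|\le a(\rho)$ at $p$.

Regard $X_p$ as a constant field. Then $(X_p/(X_p\rho),h_p)$ satisfies both conditions of \eqref{field} near $p$. Combine finitely many such pairs using nonnegative cutoffs whose sum is at most $1$, and equals $1$ near $b\Omega$. This gives \eqref{field}, because $\beta$ is linear in $(X,h)$ and contains no derivatives of them. Now put
\[
Z=(1+h\rho)X,\qquad S=Z-\bar Z .
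\]
Then $iS$ is real, and on $b\Omega$ we have $S=X-\bar X$ and $S\rho=0$.

\smallskip
\emph{Proof of (a).} Let $\iota'=\sum_jS(\rho_j)\iota_j$. Let $M$ be $|\partial\rho|^{-2}e\iota'$ times a cutoff equal to $1$ near $b\Omega$, and define
\[
K=M+M^*+\tfrac12\dv S .
\]
As $iS$ is real and tangent to $b\Omega$, the divergence theorem shows that $S+\frac12\dv S$ is symmetric on all smooth forms. Hence so is $A$.

If $\xi$ is tangential, then $M^*\xi=0$ and $\iota\iota'\xi=-\iota'\iota\xi=0$. Since $\iota e=|\partial\rho|^2-e\iota$, it follows that
\begin{equation}\label{K}
\iota K\xi=\iota M\xi=\iota'\xi .
\end{equation}
For $w\in\cD$ we get $\iota Aw=\iota Sw+\iota'w=S(\iota w)=0$ on $b\Omega$. Thus $Aw\in\cD$.

\smallskip
\emph{Proof of (b).} For an operator $R=\sum_j(R_j\partial_j+R_j'\partial_{\bar j})+R_0$ with smooth matrix coefficients, put $\sigma(R)=\sum_j\rho_jR_j$. We claim that
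\begin{equation}\label{small}
\sigma(R)\xi=0\text{ for all tangential }\xi
\quad\Longrightarrow\quad
\|Rw\|^2\le C\|Dw\|\,\|w\|_1\ \text{ for }w\in\cD .
\end{equation}
The fields $Y_j=\partial_j-\rho_jX$ are tangent to $b\Omega$, and the form $\sigma(R)w$ vanishes on $b\Omega$. By (F1) and \eqref{basic},
\[
Rw=\sum_jR_jY_jw+X\bigl(\sigma(R)w\bigr)+\bigl(\text{terms of norm}\le C\|Dw\|\bigr).
\]
If a field $Y$ and a smooth form $v$ satisfy $(Y\rho)v=0$ on $b\Omega$, two integrations by parts produce no boundary terms and give
\[
\|Yv\|^2\le\|\bar Yv\|^2+C\|v\|\,\|v\|_1 .
\]
Apply this to $(Y,v)=(Y_j,w)$ and to $(Y,v)=(X,\sigma(R)w)$. In both cases $\|\bar Yv\|+\|v\|\le C\|Dw\|$, again by (F1) and \eqref{basic}. Since $\|Dw\|\le C\|w\|_1$, this proves \eqref{small}.

On $b\Omega$ we have $\sigma(A)=Z\rho=1$, so \eqref{small} applies to $R=\partial_j-\rho_jA$. Together with (F1) and \eqref{basic}, it gives $\|w\|_1^2\le C\|Aw\|^2+C\|Dw\|\,\|w\|_1$. This implies (b).

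\smallskip
\emph{Proof of (c).} Differentiating the identity $\sum_l\rho_lZ^l=1+h\rho$ gives, on $b\Omega$,
\[
\sigma([\partial_{\bar j},S])=\sum_l\rho_l\,\partial_{\bar j}Z^l=\beta_j,\qquad
\sigma([\partial_j,S])=\sum_l\rho_l\,\partial_jZ^l=h\rho_j-X(\rho_j).
\]
Also $\sigma([D,K])=K\iota-\iota K$. For tangential $\xi$, \eqref{K} therefore gives
\[
\sigma([D,A])\xi=\sum_j\beta_je_j\xi+\sum_j\bigl(X(\rho_j)-S(\rho_j)\bigr)\iota_j\xi .
\]
Here $X(\rho_j)-S(\rho_j)=\bar X(\rho_j)=\bar h\rho_j-\bar\beta_j$. Using $\iota\xi=0$ once more, we obtain
\[
\sigma([D,A])\xi=b\xi,\qquad\text{where } b=\sum_j(\beta_je_j-\bar\beta_j\iota_j).
\]
So \eqref{small} applies to $R=[D,A]-bA$. The anticommutation relations give $b^*b=|\beta|^2$. By \eqref{field} and (b),
\[
\|[D,A]w\|\le a'\|Aw\|+C\|Dw\|^{1/2}\bigl(\|Dw\|+\|Aw\|\bigr)^{1/2}\le a\|Aw\|+C'\|Dw\|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

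Choose $a>a(\rho)$ with $ka\sqrt B<1$, and take $A$ from Proposition~\ref{prop}. Let $f$ be a smooth $(0,q)$-form and let $0<\varepsilon\le1$. By (b), we may apply (F2) to $P=(D,\sqrt\varepsilon A)$. This gives $u=u_\varepsilon\in\cD$ with
\begin{equation}\label{eq}
\ip{Du}{Dw}+\varepsilon\ip{Au}{Aw}=\ip fw,\qquad w\in\cD .
\end{equation}
We shall show that $\|u\|_k\le C\|f\|_k$. From now on, all constants are independent of $\varepsilon$ and $f$.

\subsection*{Step 1. Powers of $A$}

Put $E_j=\sum_{l=0}^j\|DA^lu\|$. Every $A^lu$ lies in $\cD$, so \eqref{basic} and (b) give
\begin{equation}\label{E}
\|A^lu\|\le CE_l,\qquad \|A^lu\|_1\le CE_{l+1}.
\end{equation}
We claim that $E_k\le C\|f\|_k$.

For an operator $R$ of order at most one, set $R^{(0)}=R$ and $R^{(r+1)}=[R^{(r)},A]$. These all have order at most one, because the principal part of $A$ is scalar. Leibniz's rule reads
\begin{equation}\label{leib}
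RA^l=\sum_{r=0}^l\binom lrA^{l-r}R^{(r)} .
\end{equation}
By induction on $l$, every such $R$ satisfies
\begin{equation}\label{rough}
\|A^lRu-RA^lu\|\le CE_l,\qquad \|A^lRu\|\le CE_{l+1}.
\end{equation}
Indeed, the first bound follows from \eqref{leib} and the second bound for smaller exponents. The second follows from the first and \eqref{E}. Taking $R=D$ in the first bound also gives $\|A^lDu\|\le CE_l$.

The choice $w=u$ in \eqref{eq} gives $E_0\le C\|f\|$. Now let $1\le j\le k$, and put
\[
x=A^jDu,\qquad y=jA^{j-1}[D,A]u .
\]
Both have norm at most $CE_j$. Apply \eqref{leib} to $R=D$, with $l=j$ and with $l=2j$. We get
\begin{align}
\|DA^ju-(x+y)\|&\le CE_{j-1},\label{one}\\
\bigl|\ip{Du}{DA^{2j}u}-\|x\|^2-2\ip xy\bigr|&\le CE_{j-1}E_j .\label{two}
\end{align}
In both lines the error consists of the terms with $r\ge2$. In \eqref{one} these are bounded by \eqref{rough}. In \eqref{two}, write $2j-r=s+t$ with $0\le s,t\le j-1$. By symmetry of $A$, the $r$th term is a multiple of $\ip{A^sDu}{A^tD^{(r)}u}$, which has modulus at most $CE_{j-1}E_j$.

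Take $w=A^{2j}u$ in \eqref{eq}. The second term is $\varepsilon\|A^{j+1}u\|^2\ge0$, and we drop it. The right side is $\ip{A^jf}{A^ju}$, of modulus at most $C\|f\|_kE_j$. Taking real parts and completing the square in \eqref{two}, we find
\begin{equation}\label{square}
\|x+y\|^2\le\|y\|^2+C(\|f\|_k+E_{j-1})E_j .
\end{equation}
On the other hand, \eqref{rough}, then (c) with $w=A^{j-1}u$, and then \eqref{basic} give
\begin{equation}\label{y}
\|y\|\le ja\|A^ju\|+CE_{j-1}\le ka\sqrt B\,\|DA^ju\|+CE_{j-1}.
\end{equation}
Combining \eqref{one}, \eqref{square} and \eqref{y} yields
\[
(1-k^2a^2B)\,\|DA^ju\|^2\le C(\|f\|_k+E_{j-1})E_j .
\]
The factor on the left is positive, and $E_j=E_{j-1}+\|DA^ju\|$. Hence $E_j\le C(\|f\|_k+E_{j-1})$, and the claim follows by induction on $j$.

\subsection*{Step 2. All derivatives}

If $k=1$, then \eqref{E} already gives $\|u\|_1\le C\|f\|_1$. Let $k\ge2$, and rewrite \eqref{eq} as
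\[
\ip{Du}{Dw}+\ip{Au}{Aw}=\ip{f+(1-\varepsilon)A^2u}{w},\qquad w\in\cD .
\]
By (F2) for the fixed system $P=(D,A)$,
\begin{equation}\label{ell}
\|u\|_k\le C\bigl(\|f\|_{k-2}+\|A^2u\|_{k-2}\bigr).
\end{equation}
We bound the last term by the interpolation inequality
\begin{equation}\label{int}
\|A^2u\|_{k-2}\le C\|u\|_k^{1-2/k}\Bigl(\sum_{j=0}^k\|A^ju\|\Bigr)^{2/k}.
\end{equation}

To prove \eqref{int}, let $\Phi_t$ be the flow of $iS$. It consists of diffeomorphisms of $\overline\Omega$, since $iS$ is real and tangent to $b\Omega$. Let $G_t$ be the smooth invertible matrix function solving $\partial_tG_t=G_t\,(iK\circ\Phi_t)$ with $G_0=I$, and put $U_tv=G_t\,(v\circ\Phi_t)$. Then
\[
\partial_tU_tv=U_t(iAv),\qquad
C^{-1}\|v\|_s\le\|U_tv\|_s\le C\|v\|_s\quad(|t|\le2,\ 0\le s\le k).
\]
Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[0,1]$. Let $F(t)=\chi(t)U_tu$, and let $\hat F(\tau)$ be its Fourier transform in $t$. The usual interpolation inequality between Sobolev norms on $\Omega$ gives
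\[
\|\tau^2\hat F(\tau)\|_{k-2}\le C\|\hat F(\tau)\|_k^{1-2/k}\,\|\tau^k\hat F(\tau)\|^{2/k}.
\]
Square this and integrate in $\tau$. By H\"older and Plancherel,
\[
\int\|F''\|_{k-2}^2\,dt\le C\Bigl(\int\|F\|_k^2\,dt\Bigr)^{1-2/k}\Bigl(\int\|\partial_t^kF\|^2\,dt\Bigr)^{2/k}.
\]
Now $F''=-U_tA^2u$ on $[0,1]$, while $\|F\|_k\le C\|u\|_k$ and $\|\partial_t^kF\|\le C\sum_{j\le k}\|A^ju\|$ on the support of $\chi$. This proves \eqref{int}.

By Step 1 and \eqref{E}, the sum in \eqref{int} is at most $C\|f\|_k$. So \eqref{ell} becomes
\[
\|u\|_k\le C\|f\|_k+C\|u\|_k^{1-2/k}\|f\|_k^{2/k}.
\]
Since $u$ is smooth, $\|u\|_k$ is finite, and Young's inequality gives $\|u\|_k\le C\|f\|_k$.

\subsection*{Step 3. The limit}

Along some sequence $\varepsilon\to0$, the forms $u_\varepsilon$ converge weakly in $W^k$ to a form $u_0$ with $\|u_0\|_k\le C\|f\|_k$. This limit lies in the $W^1$-closure of $\cD$, which is contained in $\Dom\db\cap\Dom\db^*$. Passing to the limit in \eqref{eq} gives $\ip{Du_0}{Dw}=\ip fw$ for all $w\in\cD$. By (F1), $u_0=Nf$.

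Thus $\|Nf\|_k\le C\|f\|_k$ for all smooth $f$. Smooth forms are dense in $W^k$ and $N$ is continuous on $L^2$, so the same holds for all $f\in W^k_{(0,q)}(\Omega)$. \qed

\section{A complement}

\emph{Theorem~\ref{main} remains true with $B$ replaced by the essential norm $\|N\|_e$ of $N$ on $L^2$.}

Indeed, the value of $B$ mattered only in \eqref{y}. Suppose that $k\,a(\rho)\|N\|_e^{1/2}<1$. Choose $a>a(\rho)$, $B'>\|N\|_e$ and $\eta>0$ with $ka\sqrt{B'}<1-\eta$. The spectral projection $\Pi$ of $N$ for $(B',\infty)$ has finite rank, and $\|w-\Pi w\|\le\sqrt{B'}\,\|Dw\|$ for $w\in\cD$. Approximate an orthonormal basis of the range of $\Pi$ by smooth forms and use the symmetry of $A$. This gives $\|\Pi Av\|\le\eta\|Av\|+C\|v\|$ for $v\in\cD$. Hence
\[
(1-\eta)\|A^ju\|\le\sqrt{B'}\,\|DA^ju\|+CE_{j-1}.
\]
Use this in place of \eqref{basic} in \eqref{y}. The rest of the proof is unchanged.

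In this form the theorem also contains two classical results on boundedness in every $W^k$. If $N$ is compact, then $\|N\|_e=0$, which gives the theorem of Kohn and Nirenberg \cite{KN}. If $\rho$ is plurisubharmonic on $b\Omega$, the Cauchy--Schwarz inequality for $H$ gives $a(\rho)=0$, which gives the theorem of Boas and Straube \cite{BS91}.

\end{document}
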